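# Estimation of misspecified autoregressive softmax models via clipping in a learned metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the estimation of the law of a sequence of $H$ tokens by a linear softmax model that need not contain the truth. Maximum likelihood can multiply the best squared Hellinger error of the model by a factor of order $H$. For two tokens, Jiang, Zhang, Li and Cai recently reduced this factor to $\sqrt H$ in polynomial time. We solve the problem for arbitrary vocabularies. Our procedure, SeqClip, is a stochastic gradient method which clips the score of each sequence in a metric learned from the data. When the logits are bounded by $B$, it satisfies a non-asymptotic oracle inequality with factor $O(B\sqrt H)$ and a remainder of order $d/n$ up to one logarithm, where $d$ is the dimension and $n$ the sample size. The constants are universal, and nothing is assumed about the true distribution. Conversely, a factor $cB\sqrt H$ is NP-hard to achieve, even for learners that may return mixtures of softmax models with unrestricted parameters.

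## 1. Introduction

Language models and imitation learning policies are fitted one token at a time, but they are used to generate whole sequences. When the model is misspecified, a small approximation error can produce a much larger error on the law of the sequence. This is known as error amplification. Rohatgi, Block, Huang, Krishnamurthy and Foster [14] measure it through oracle inequalities of the form
$$
D^2(\widehat P,P_*)\le A\,\inf_{\theta\in\Theta}D^2(P_\theta,P_*)+\varepsilon_n . \tag{1}
$$
Here $D$ is the Hellinger distance between laws of sequences of length $H$, $P_*$ is the true law, and $\varepsilon_n$ vanishes as the sample size grows. They ask for the smallest factor $A$ that an efficient algorithm can achieve, with linear softmax models as the test case.

Without computational constraints, the $\rho$-estimators of Baraud, Birgé and Sart [1, 2] give a constant factor. Maximum likelihood is tractable for linear softmax models, and it suffers no amplification when the model is correct [7]. Under misspecification its factor can be of order $H$. Over general classes, the same is true of every next-token objective [14]. The phenomenon depends on the loss, since it disappears when misspecification is measured in Kullback divergence [15]. However, that divergence can be large when only a small fraction of the sequences is atypical.

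For linear softmax models, Rohatgi et al. exclude factors $2^{(\log H)^{1-c}}$ in polynomial time under a cryptographic assumption. For two tokens, they also give an improper learner with factor $\lceil H/K\rceil$ for any fixed $K$. The closest work to ours is that of Jiang, Zhang, Li and Cai [11]. For binary models with bounded parameters and features, they obtain a proper polynomial-time learner with factor $O(\min\{d,\sqrt H\})$. They also show that no such learner achieves $o(\sqrt H)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The exponent $1/2$ is thus due to them. Both positive results concern binary vocabularies. To our knowledge, the best factor for general vocabularies has remained at least linear in $H$.

In this paper, we determine the optimal factor of polynomial-time proper learning for arbitrary vocabularies, jointly in the length $H$ and in the bound $B$ on the logits.

For the upper bound, we prove (1) in expectation with
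$$
A=O(B\sqrt H),\qquad \varepsilon_n=O\big(d\log(2LHn)/n\big),
$$
where $L$ bounds the Euclidean norms of the parameters and features. Neither term depends on the size of the vocabulary or on a lower bound for the token probabilities. The remainder is that of a well-specified parametric problem, up to the logarithm. The result also covers imitation learning in an unknown stochastic environment.

For the lower bound, we prove that a factor $cB\sqrt H$ is NP-hard to achieve. This holds beyond proper learning: the learner may leave $\Theta$ and may average several models. The optimal factor for completely unrestricted learners remains open.

Some ingredients of the procedure are classical. Clipping a score in a Mahalanobis norm goes back to bounded-influence estimation [13]. Downweighting gradients according to their second moments is standard in algorithmic robust statistics [5], including for batched data [4], and it can be organized as regret minimization [9]. Our analysis rests on comparing the second moment of the score of a sequence with those of its individual tokens. This comparison requires no distributional condition on the features.

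Section 2 introduces the model and Section 3 describes the procedure. The oracle inequalities are stated in Section 4 and the lower bound in Section 5. Section 6 discusses what remains open. All proofs are in Section 7.

## 2. Preliminaries

### 2.1. Sequences and conditional regressions

Let $\mathcal A$ be a finite vocabulary. A trajectory is a sequence $\tau=(x_1,a_1,\dots,x_H,a_H)$ with $a_h\in\mathcal A$, and $s_h=(x_1,a_1,\dots,a_{h-1},x_h)$ is its history at time $h$. Each $x_h$ is drawn, given the past, from a fixed unknown kernel called the environment. A policy $\pi$ draws $a_h$ from $\pi(\cdot|s_h)$. In language modelling, $x_1$ is the prompt and the other $x_h$ are void.

The laws of all policies have densities $\prod_h\pi(a_h|s_h)$ with respect to a common measure. We observe $n$ independent trajectories from an arbitrary policy $\pi_*$, with law $P_*$ and density $p_*$.

Given features $\phi(s,a)\in\mathbb R^d$ and a reference policy $\nu$, the linear softmax model is
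$$
\pi_\theta(a|s)=\frac{\nu(a|s)e^{\langle\theta,\phi(s,a)\rangle}}{\sum_{b}\nu(b|s)e^{\langle\theta,\phi(s,b)\rangle}} .
$$
We write $P_\theta$ and $p_\theta$ for its law and density. The model of [14] corresponds to a uniform $\nu$.

*Assumption* $(\mathbb H_{B,L})$: The set $\Theta\subset\mathbb R^d$ is compact and convex, $B\ge1$, $L\ge 1$, and for all $\theta\in\Theta$, $s$ and $a$,
$$
|\langle\theta,\phi(s,a)\rangle|\le B,\qquad \|\theta\|\le L,\qquad\|\phi(s,a)\|\le L .
$$
The learner can evaluate $\phi$ and $\nu$, and can compute the Euclidean projection $\Pi_\Theta$.

### 2.2. Notations

We set $D^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, so that $D$ dominates the total variation distance. The empirical measure of the sample is $\mathbb P_n$, and $Qf$ is the integral of $f$ under $Q$. Matrices carry the Frobenius inner product and norm, and $K[v]$ stands for $v^\top Kv$. The letter $C$ denotes universal constants whose value may change.

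## 3. Description of the procedure

For a parameter $\theta$ and a trajectory $\tau$, we center the features:
$$
\bar\phi_h(a)=\phi(s_h,a)-\sum_b\pi_\theta(b|s_h)\phi(s_h,b).
$$
We then define
$$
g=-\sum_{h=1}^H\bar\phi_h(a_h),\qquad
K=\sum_{h=1}^H\Big[\bar\phi_h(a_h)\bar\phi_h(a_h)^\top+\sum_a\pi_\theta(a|s_h)\bar\phi_h(a)\bar\phi_h(a)^\top\Big].
$$
The vector $g$ is the gradient of the negative log-likelihood. Under $P_\theta$ its terms are martingale differences, so $gg^\top$ and $K/2$ have the same mean. In contrast, $gg^\top$ can be of order $H$ times $K$ on a trajectory whose terms all point the same way. We maintain a matrix $M$ that grows in the directions of such an excess, and we use it to clip $g$.

Let $\mathcal M=\{M\succeq0:\operatorname{tr}M\le L^2\}$. For a number $N$ of iterations, set
$$
T=11000,\qquad \mu=H^{-1/2},\qquad \alpha=H^{-1}N^{-2/3},\qquad\beta=H^{-2}N^{-1/3}.
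$$

> **Algorithm 3.1.** Computation of $\widehat\theta$.
>
> 1. Take any $\theta_1\in\Theta$ and $M_1=0$.
> 2. For $t=1,\dots,N$:
>    - Draw $\tau_t$ uniformly from the sample and compute $g_t,K_t$ at $(\theta_t,\tau_t)$.
>    - Set $w_t=1/\max\{1,\,g_t^\top M_tg_t\}$.
>    - Set $\theta_{t+1}=\Pi_\Theta\big(\theta_t-\alpha(w_t+\mu)g_t\big)$.
>    - Set $M_{t+1}=\Pi_{\mathcal M}\big(M_t+\beta(w_tg_tg_t^\top-TK_t)\big)$.
> 3. Return $\widehat\theta=\theta_t$ for an index $t$ drawn uniformly from $\{1,\dots,N\}$.

We call this method **SeqClip**. An iteration costs $O(H|\mathcal A|d^2)$ arithmetic operations, one symmetric eigendecomposition and one projection onto $\Theta$. The algorithm uses neither $B$ nor the level of misspecification.

## 4. Risk analysis

### 4.1. Main result

**Theorem 4.1.** *Assume $(\mathbb H_{B,L})$ and take $N=\lceil(nL^4H^2)^3\rceil$. For every vocabulary, environment and policy $\pi_*$,*
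$$
\mathbb E\big[D^2(P_{\widehat\theta},P_*)\big]\le C\Big[B\sqrt H\,\inf_{\theta\in\Theta}D^2(P_\theta,P_*)+\frac{d\log(2LHn)}{n}\Big].
$$

*Remark 4.1.* The running time is polynomial in $n,d,H,|\mathcal A|$ and $L$. The risk bound does not involve $|\mathcal A|$ or $\nu$. In particular, $\pi_*$ may use tokens to which the model gives probability zero.

*Remark 4.2.* The remainder is optimal up to the logarithm. For $H=1$, the model includes $d$ equally likely prompts with separate Bernoulli parameters, whose minimax risk is of order $\min\{1,d/n\}$.

*Remark 4.3.* A deviation bound follows by selection. Given $m$ policies and $n$ observations, the $\rho$-estimator returns one of them whose squared Hellinger error is at most $C$ times the smallest error plus $C\log(2m/u)/n$, with probability $1-u$ ([1], [14, Sect. 3]). Run SeqClip on $\lceil\log_2(2/u)\rceil$ disjoint blocks of one half of the sample, and select with the other half. By Markov's inequality, the bound of Theorem 4.1 then holds with probability $1-u$, with the remainder multiplied by $C\log(2/u)$.

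### 4.2. A dimension-free bound

The same iteration can be run in a single pass over the data.

**Proposition 4.2.** *Assume $(\mathbb H_{B,L})$, take $N=n$, and let $\tau_t$ be the $t$-th observation. Then*
$$
\mathbb E\big[D^2(P_{\widehat\theta},P_*)\big]\le C\Big[B\sqrt H\,\inf_{\theta\in\Theta}D^2(P_\theta,P_*)+\frac{L^4H^2}{n^{1/3}}\Big].
$$

## 5. Computational lower bound

Fix $B$ and $H$. An *$A$-learner* is a randomized algorithm that receives $\varepsilon>0$, draws trajectories from $P_*$, and runs in time polynomial in $d,|\mathcal A|,L$ and $1/\varepsilon$. On every instance satisfying $(\mathbb H_{B,L})$, it must return with probability at least $2/3$ a law $\widehat P$ satisfying (1) with remainder $\varepsilon$.

We say that the learner is of *mixture type* if it lists, with rational entries, a finitely supported probability $q$ on $\mathbb R^d$, and $\widehat P=\int P_\theta\,q(d\theta)$. The support of $q$ need not lie in $\Theta$. A proper learner returns a point mass in $\Theta$.

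**Theorem 5.1.** *There is a universal constant $c>0$ such that the following holds for all integers $B\ge1$ and $H\ge2$ with $B\sqrt H\ge2$. Unless $\mathrm{NP}=\mathrm{RP}$, there is no $cB\sqrt H$-learner of mixture type. This remains true when $\mathcal A=\{-1,1\}$, $\nu$ is uniform, $\Theta$ is a product of $\ell_1$ balls, and $\varepsilon$ is a constant depending only on $(B,H)$.*

*Remark 5.1.* By Theorem 4.1 and Markov's inequality, SeqClip is a proper $CB\sqrt H$-learner. Unless $\mathrm{NP}=\mathrm{RP}$, the optimal factor is therefore of exact order $B\sqrt H$, both for proper learners and for learners of mixture type.

## 6. Discussion

*Unrestricted learners.* The instances of Theorem 5.1 have polynomially many prompts, so they are easy for a learner that stores a separate law for each prompt. For unrestricted polynomial-time learners, a gap remains between the subpolynomial lower bound of [14] and our upper bound.

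*Small dimension.* For binary models with $d\ll\sqrt H$, the factor $O(d)$ of [11] is better than ours. We have not extended that part of their result to general vocabularies.

*Constants.* The values of $T$ and $N$ were chosen to keep the proofs short. We make no claim about the numerical performance of this tuning.

## 7. Proofs

### 7.1. Notations and elementary tools

Let $\theta_0$ minimize $D^2(P_\theta,P_*)$ over $\Theta$, and let $\pi_0,P_0,p_0$ be its policy, law and density. We write $\mathbb E_0$ and $\mathbb E_*$ for expectations under $P_0$ and $P_*$. Set
$$
\eta=D^2(P_0,P_*),\qquad\delta_\theta=D^2(P_\theta,P_0),\qquad\Delta=\theta-\theta_0,\qquad S=\langle g,\Delta\rangle .
$$
Along a trajectory, define
$$
R_1=\sum_hD^2\big(\pi_\theta(\cdot|s_h),\pi_0(\cdot|s_h)\big),\qquad R_2=\sum_hD^2\big(\pi_0(\cdot|s_h),\pi_*(\cdot|s_h)\big).
$$
Both are at most $2H$. For a function $f$ of the $h$-th token, $\pi(f)$ is its mean under $\pi(\cdot|s_h)$.

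We shall use the function
$$
\psi(x)=\min_{0<w\le1}\{wx+\log(1/w)\}=\begin{cases}x,&x\le1,\\1+\log x,&x>1.\end{cases}
$$
The minimum is attained at $w=1/\max\{1,x\}$. The function $\psi$ is increasing, concave and $1$-Lipschitz. On $[0,\infty)$ it is subadditive and at most $\min\{x,2\sqrt x\}$. Restricting the minimum to $w\le\omega$ gives
$$
\psi(x)\le\psi(\omega x)+\log(1/\omega),\qquad 0<\omega\le1. \tag{2}
$$
We also need two inequalities valid for all real $x$:
$$
e^{-x}-1+x\ge\frac{x^2}{2+|x|},\qquad \log\cosh(x/2)\ge\frac{x^2}{8+4|x|}. \tag{3}
$$
The first follows from Taylor's formula for $x\le0$, and from $e^{-x}\ge(2-x)/(2+x)$ for $x\ge0$. The second follows by integrating $\tanh y\ge y/(1+y)$ for $y\ge0$.

The next lemma is a form of the classical bounds on Hellinger processes [10].

**Lemma 7.1.** *We have $\mathbb E_0[\sqrt{p_\theta/p_0}\,e^{R_1/2}]\le1$ and $\mathbb E_*\log(1+R_2)\le6\sqrt H\eta$.*

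*Proof.* Two laws $\pi,\pi'$ on $\mathcal A$ satisfy $\sum_a\sqrt{\pi(a)\pi'(a)}=1-D^2(\pi,\pi')/2\le e^{-D^2(\pi,\pi')/2}$. Successive conditioning gives the first claim. In the same way, $\mathbb E_*[\sqrt{p_0/p_*}\,e^{R_2/2}]\le1$. By the Cauchy–Schwarz inequality,
$$
I:=\int p_*^{3/4}p_0^{1/4}\le\big(\mathbb E_*e^{-R_2/2}\big)^{1/2}.
$$
For $a,b\ge0$, we have $3a^4+b^4-4a^3b=(a-b)^2(3a^2+2ab+b^2)\le3(a^2-b^2)^2$. Hence $I\ge1-3\eta/4$, and
$$
\mathbb E_*\big[1-e^{-R_2/2}\big]\le1-I^2\le2(1-I)\le3\eta/2 .
$$
Finally, $\log(1+x)\le4\sqrt H(1-e^{-x/2})$ on $[0,2H]$, as one sees by treating $x\le2$ and $x>2$ separately. ∎

**Lemma 7.2.** *Let $\mathbb G=\{p_*\le4p_0\}$. Then $P_*(\mathbb G^c)\le4\eta$, and every bounded function $z$ satisfies*
$$
\mathbb E_*[(z-1)\mathbf 1_{\mathbb G}]\le\tfrac12(\mathbb E_0z^2-1)+\tfrac92\eta .
$$

*Proof.* Put $b=\sqrt{p_*}-\sqrt{p_0}$. On $\mathbb G$,
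$$
(p_*-p_0)(z-1)\le3|b|\sqrt{p_0}\,|z-1|\le\tfrac12p_0(z-1)^2+\tfrac92b^2,
$$
so that $p_*(z-1)\le\frac12p_0(z^2-1)+\frac92b^2$. On $\mathbb G^c$ we have $p_0\le b^2$, so this last right-hand side is nonnegative. We also have $p_*\le4b^2$ there. Both claims follow by integration. ∎

**Lemma 7.3.** *Let $(Z_u)$ be functions of $\tau$, indexed by a subset of a ball of radius $2L$ in $\mathbb R^m$. Assume that $u\mapsto Z_u(\tau)$ is $A$-Lipschitz for every $\tau$, and that $\mathbb E_*e^{-Z_u/b}\le1$ for every $u$ and some $b>0$. Then*
$$
\mathbb E\sup_u(-\mathbb P_nZ_u)\le\frac{1+bm\log(1+4LAn)}{n}.
$$

*Proof.* The index set has a $1/(An)$-net $\mathcal N$ with at most $(1+4LAn)^m$ points. By Jensen's inequality and independence,
$$
\mathbb E\max_{u\in\mathcal N}(-n\mathbb P_nZ_u/b)\le\log\sum_{u\in\mathcal N}\big(\mathbb E_*e^{-Z_u/b}\big)^n\le\log|\mathcal N| .
$$
Passing from the net to the whole set costs at most $1/n$. ∎

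### 7.2. Proof of the risk bounds

Set $\lambda=\mu/(96TB)$. For $\theta\in\Theta$ and $M\in\mathcal M$, put $w=1/\max\{1,g^\top Mg\}$ and
$$
\Gamma_{\theta,M}(\tau)=\tfrac14(w+\mu)S+\big\langle\lambda\Delta\Delta^\top-M,\;wgg^\top-TK\big\rangle .
$$
We first show that the average of $\Gamma$ along the iterations is at most a small quantity. We then show that the mean of $\Gamma_{\theta,M}$ controls $\delta_\theta$, whatever $M$ is.

#### 7.2.1. The iterations

The following is Zinkevich's regret argument with a moving comparator [16].

**Lemma 7.4.** *For every sequence $\tau_1,\dots,\tau_N$,*
$$
\frac1N\sum_{t=1}^N\Gamma_{\theta_t,M_t}(\tau_t)\le CL^4H^2N^{-1/3}.
$$

*Proof.* We have $\|(w_t+\mu)g_t\|\le4LH$ and $\|\Delta_t\|\le2L$. Since projections are contractions, expanding $\|\theta_{t+1}-\theta_0\|^2$ and summing gives
$$
\sum_t(w_t+\mu)S_t\le2L^2/\alpha+8\alpha NL^2H^2 .
$$
Let $G_t=w_tg_tg_t^\top-TK_t$ and $A_t=\lambda\Delta_t\Delta_t^\top$. Then $\|G_t\|\le12TL^2H^2$ and $A_t\in\mathcal M$. Therefore
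$$
\|M_{t+1}-A_t\|^2\le\|M_t-A_t\|^2-2\beta\langle A_t-M_t,G_t\rangle+144\beta^2T^2L^4H^4 .
$$
Moreover, $\|A_{t+1}-A_t\|\le4L\|\theta_{t+1}-\theta_t\|\le16\alpha L^2H$. Elements of $\mathcal M$ have norm at most $L^2$, so replacing $A_t$ by $A_{t+1}$ on the left costs at most $64\alpha L^4H$. Summation yields
$$
\sum_t\langle A_t-M_t,G_t\rangle\le\frac{L^4+64\alpha NL^4H}{2\beta}+72\beta NT^2L^4H^4 .
$$
It remains to substitute the values of $\alpha$ and $\beta$. ∎

Numerical errors of size $\iota$ in the updates, with the iterates kept in $\Theta\times\mathcal M$, add at most $C\iota(L/\alpha+L^3/\beta)$ to this bound. Inverse polynomial precision is thus sufficient.

#### 7.2.2. Decomposition of $\Gamma$

The definition of $\psi$ gives
$$
w(S/4+\lambda S^2)\ge\psi(S/4+\lambda S^2)-\log(1/w),\qquad w\,g^\top Mg+\log(1/w)=\psi(g^\top Mg).
$$
Define
$$
\omega=\frac1{(1+R_1/12)(1+R_2)},\qquad Y=S-\frac{K[\Delta]}{24B}.
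$$
By the choice of $\lambda$, we have $\mu S/4-\lambda TK[\Delta]=\mu Y/4$. Applying (2), we obtain
$$
\Gamma_{\theta,M}\ge F_\theta+\big[T\langle M,K\rangle-\psi(\omega\,g^\top Mg)\big]-\log(1+R_2), \tag{4}
$$
where
$$
F_\theta=\psi(S/4+\lambda S^2)-\log(1+R_1/12)+\mu Y/4 .
$$
The next two lemmas control the first two terms of (4).

**Lemma 7.5.** *We have $F_\theta\ge-4TB\sqrt H$ on every trajectory. Moreover, the function $\widetilde F_\theta=F_\theta\mathbf 1_{\mathbb G}-\delta_\theta/8+18\eta$ satisfies $\mathbb E_*e^{-\widetilde F_\theta/4}\le1$.*

*Proof.* Define
$$
r_h(a)=\langle\Delta,\phi(s_h,a)\rangle-\log\pi_0\big(e^{\langle\Delta,\phi(s_h,\cdot)\rangle}\big),\qquad\kappa_h=\pi_\theta(r_h).
$$
Then $\pi_\theta=\pi_0e^{r_h}$, $|r_h|\le4B$, and $\langle\Delta,\bar\phi_h\rangle=r_h-\kappa_h$. Since $\pi_\theta(e^{-r_h})=1$, the first inequality in (3) gives $\pi_\theta(r_h^2)\le6B\kappa_h$. In particular, $0\le\kappa_h\le4B$. With $\Lambda=-\sum_hr_h(a_h)$, we get
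$$
S=\Lambda+\sum_h\kappa_h\ge\Lambda,
$$
$$
K[\Delta]\le\sum_h\big[6B\kappa_h+\kappa_h^2+2r_h(a_h)^2\big]\le\sum_h\big[10B\kappa_h+2r_h(a_h)^2\big].
$$
It follows that
$$
Y\ge-\sum_h\Big[r_h(a_h)+\frac{r_h(a_h)^2}{12B}\Big]\ge-6BH. \tag{5}
$$
We also have $S/4+\lambda S^2\ge-1/(64\lambda)=-\frac32TB\sqrt H$ and $\log(1+R_1/12)\le\sqrt H$. This proves the lower bound on $F_\theta$.

We turn to exponential moments. For $|r|\le4B$, the second inequality in (3) gives
$$
\exp\Big(\frac r2+\frac{r^2}{24B}\Big)\le e^{r/2}\cosh(r/2)=\frac{1+e^r}{2}.
$$
Since $\pi_0(e^{r_h})=1$, inequality (5) and successive conditioning yield $\mathbb E_0e^{-Y/2}\le1$. By Jensen's inequality,
$$
\mathbb E_0e^{-\mu Y/4}\le1. \tag{6}
$$

Next, put $x=\Lambda/2$, $y=R_1/2$ and $W=(1+y/6)e^{-\psi(x/2)}$. We claim that
$$
W\le\tfrac12+\tfrac14e^{-x}+\tfrac14e^{y-x}. \tag{7}
$$
If $x\le2$, then $W^2\le e^{y/2-x}\le e^{-x}(1+e^y)/2$, and we use $W\le(1+W^2)/2$. If $x>2$, we use $y\le x+e^{y-x}$ to get
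$$
W=\frac2{ex}+\frac{y}{3ex}\le\frac4{3e}+\frac{e^{y-x}}{6e}.
$$
As $4/(3e)<1/2$, this proves (7).

Under $P_0$ we have $e^{-x}=\sqrt{p_\theta/p_0}$, whose mean is $1-\delta_\theta/2$. By (7) and Lemma 7.1, $\mathbb E_0W\le1-\delta_\theta/8$. Since $S\ge\Lambda$, we also have $e^{-F_\theta}\le We^{-\mu Y/4}$. The arithmetic–geometric mean inequality and (6) give
$$
\mathbb E_0e^{-F_\theta/2}\le\tfrac12\mathbb E_0W+\tfrac12\le1-\delta_\theta/16 .
$$
Finally, Lemma 7.2 with $z=e^{-F_\theta/4}$ yields
$$
\mathbb E_*e^{-F_\theta\mathbf 1_{\mathbb G}/4}\le1-\delta_\theta/32+9\eta/2\le e^{-\delta_\theta/32+9\eta/2},
$$
which is the second claim. ∎

**Lemma 7.6.** *For $v\in\mathbb R^d$, let $\Phi_{\theta,v}=453K[v]-\psi(\omega\langle g,v\rangle^2)$. Then $\mathbb E_*e^{-\Phi_{\theta,v}/348}\le1$. Moreover, for every $M\in\mathcal M$ and every probability $Q$ on trajectories,*
$$
Q\big[T\langle M,K\rangle-\psi(\omega\,g^\top Mg)\big]\ge24\inf_{\|v\|\le L}Q\Phi_{\theta,v}.
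$$

*Proof.* Let $f_h=\langle v,\bar\phi_h\rangle$, and let $\tilde f_h$ be its truncation to $[-1,1]$. Then $\pi_\theta(f_h)=0$ and $|f_h-\tilde f_h|\le f_h^2/4$. Set
$$
X=\sum_h\big[\tilde f_h(a_h)-\pi_*(\tilde f_h)\big],\qquad V=\sum_h\pi_*(\tilde f_h^2).
$$
At each step, the Cauchy–Schwarz inequality gives
$$
|\pi_*(\tilde f_h)-\pi_\theta(\tilde f_h)|\le D\big(\pi_*(\cdot|s_h),\pi_\theta(\cdot|s_h)\big)\sqrt{2\pi_*(\tilde f_h^2)+2\pi_\theta(f_h^2)} .
$$
The squares of these distances sum to at most $2R_1+2R_2\le24/\omega$. Decompose $f_h(a_h)$ as
$$
\big[\tilde f_h(a_h)-\pi_*(\tilde f_h)\big]+\big[\pi_*(\tilde f_h)-\pi_\theta(\tilde f_h)\big]+(f_h-\tilde f_h)(a_h)+\pi_\theta(\tilde f_h-f_h).
$$
Summing over $h$ and applying the Cauchy–Schwarz inequality again, we obtain
$$
|\langle g,v\rangle|\le|X|+\sqrt{48(V+K[v])/\omega}+K[v]/4 .
$$
Hence $\omega\langle g,v\rangle^2\le3X^2+144(V+K[v])+3K[v]^2/16$. By (3),
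$$
\psi(3X^2)\le\min\{3X^2,4|X|\}\le40\log\cosh(X/2).
$$
Since $\psi(3K[v]^2/16)\le K[v]$, subadditivity gives
$$
\psi(\omega\langle g,v\rangle^2)\le40\log\cosh(X/2)+144V+145K[v].
$$
In other words,
$$
-\Phi_{\theta,v}\le40\big[\log\cosh(X/2)-V/4\big]+308\big[V/2-K[v]\big]. \tag{8}
$$

The increments of $\pm X/2$ are centered under $P_*$, bounded by $1$, and have conditional variance at most $\pi_*(\tilde f_h^2)/4$. The inequality $e^u\le1+u+u^2$ on $[-1,1]$ therefore gives $\mathbb E_*[\cosh(X/2)e^{-V/4}]\le1$. Similarly, $e^{-u}\le1-u/2$ on $[0,1]$ and $K[v]\ge\sum_h\tilde f_h(a_h)^2$ give $\mathbb E_*e^{V/2-K[v]}\le1$. The first claim follows from (8) by convexity of the exponential.

For the second claim, write $M=\sum_jm_je_je_j^\top$ in an orthonormal eigenbasis. Let $v=\sum_j\epsilon_j\sqrt{m_j}e_j$ with independent uniform signs $\epsilon_j$. Then $\|v\|\le L$ and $\mathbb E_vvv^\top=M$. On a fixed trajectory, $U=\omega\langle g,v\rangle^2$ satisfies $\mathbb E_vU^2\le3(\mathbb E_vU)^2$. By the Paley–Zygmund inequality, $U\ge\mathbb E_vU/2$ with probability at least $1/12$. Concavity then gives $\mathbb E_v\psi(U)\ge\psi(\omega g^\top Mg)/24$. Since $T\ge24\cdot453$,
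$$
T\langle M,K\rangle-\psi(\omega\,g^\top Mg)\ge24\,\mathbb E_v\Phi_{\theta,v}.
$$
The law of $v$ does not depend on the trajectory, so we can integrate under $Q$. ∎

#### 7.2.3. Proof of Theorem 4.1 and Proposition 4.2

Let
$$
J=18\eta+4TB\sqrt H\,\mathbf 1_{\mathbb G^c}+\log(1+R_2).
$$
This function does not depend on $\theta$. By Lemmas 7.1 and 7.2, $\mathbb E_*J\le CB\sqrt H\eta$. For a probability $Q$ on trajectories, define
$$
\xi(Q)=QJ+\sup_{\theta\in\Theta}(-Q\widetilde F_\theta)+24\sup_{\theta\in\Theta,\,\|v\|\le L}(-Q\Phi_{\theta,v}).
$$
Combining (4) with Lemmas 7.5 and 7.6, we get
$$
Q\Gamma_{\theta,M}\ge\delta_\theta/8-\xi(Q)\qquad\text{for all }(\theta,M)\in\Theta\times\mathcal M. \tag{9}
$$

We now check the Lipschitz condition of Lemma 7.3. We have $\nabla\pi_\theta(a|s_h)=\pi_\theta(a|s_h)\bar\phi_h(a)$ and $\|\bar\phi_h(a)\|\le2L$. Thus $\theta\mapsto\pi_\theta(\cdot|s)$ is $2L$-Lipschitz into $\ell_1$, while $R_1$ and $\delta_\theta$ are $2LH$-Lipschitz in $\theta$. The functions $\widetilde F_\theta$ and $\Phi_{\theta,v}$ are built from these quantities and from vectors of norm at most $2L$. The operations involved are sums over $h$, averages under $\pi_\theta$, products of bounded length, and the $1$-Lipschitz maps $\psi$, $\log(1+\cdot)$ and $1/(1+\cdot)$. As $\lambda\le1$, $\mu\le1$ and $B\ge1$, both functions are $C(LH)^C$-Lipschitz in $(\theta,v)$. Lemma 7.3 yields
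$$
\mathbb E\,\xi(\mathbb P_n)\le CB\sqrt H\eta+C\frac{d\log(2LHn)}{n}.
$$

In Theorem 4.1, the law of $\tau_t$ given the sample and the previous iterations is $\mathbb P_n$. By (9) and Lemma 7.4,
$$
\tfrac18\,\mathbb E\,\delta_{\widehat\theta}\le\mathbb E\,\xi(\mathbb P_n)+CL^4H^2N^{-1/3}.
$$
The last term is at most $C/n$. The theorem follows from $D^2(P_{\widehat\theta},P_*)\le2\delta_{\widehat\theta}+2\eta$.

In Proposition 4.2, the law of $\tau_t$ given the previous iterations is $P_*$. By Jensen's inequality, $\widetilde F_\theta$ and $\Phi_{\theta,v}$ have nonnegative means under $P_*$. Hence $\xi(P_*)\le CB\sqrt H\eta$, and we conclude in the same way. ∎

### 7.3. Proof of Theorem 5.1

We reduce from Smooth Label Cover, introduced by Khot [12]. An instance consists of a regular graph $(\mathcal V,\mathcal E)$ and, for each edge $e$ and endpoint $v$, a map $\sigma_{ev}:[\ell]\to[\ell']$. A labelling $(i_v)$ satisfies $e=\{v,v'\}$ if $\sigma_{ev}(i_v)=\sigma_{ev'}(i_{v'})$.

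**Theorem 7.7** ([8], as stated in [3, Sect. 2])**.** *For all $\zeta,\gamma>0$, there are integers $m=m(\zeta)$, $\ell=\ell(\zeta,\gamma)$ and $\ell'=\ell'(\zeta,\gamma)$ such that it is NP-hard to distinguish instances in which some labelling satisfies every edge from those in which every labelling satisfies less than a fraction $\zeta$ of the edges. This holds for instances with the following properties.*

- *Every fibre of every $\sigma_{ev}$ has at most $m$ elements.*
- *For each vertex $v$ and labels $i\ne i'$, at most a fraction $\gamma$ of the edges $e$ at $v$ satisfy $\sigma_{ev}(i)=\sigma_{ev}(i')$.*

We apply it with
$$
k=\lfloor B\sqrt H\rfloor\ge2,\qquad\zeta=\tfrac14(64k)^{-2},\qquad\gamma=\tfrac14(64km^2)^{-2}.
$$

#### 7.3.1. The learning problem

Index the coordinates of $\mathbb R^d$ by $\mathcal V\times[\ell]$, and let $\Theta=\{\theta:\sum_i|\theta_{v,i}|\le B\text{ for all }v\}$. Let $Q_y$ be the law of $H$ independent signs, each equal to $a$ with probability proportional to $e^{ay}$.

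A prompt consists of a type, a vector $x\in\mathbb R^d$ and a number $y\in\{0,B\}$. Given the prompt, the true law of the tokens is $Q_y$. The features are $\phi(s_h,a)=ax$, so the model predicts $Q_{\langle\theta,x\rangle}$.

Let $p\le1/2$ be a positive rational constant, chosen below. With probability $p$ the prompt is a *test*:
$$
x=\mathbf 1_{\{v\}\times I},\qquad y=0,
$$
where $v$ is uniform and $I$ contains each label independently with probability $1/k$. Otherwise the prompt is a *constraint*, of one of two equally likely types:

- $x=\mathbf 1_{\{v\}\times[\ell]}$ and $y=B$, for a uniform vertex $v$;
- $x=\frac12\big(\mathbf 1_{\{v\}\times\sigma_{ev}^{-1}(j)}-\mathbf 1_{\{v'\}\times\sigma_{ev'}^{-1}(j)}\big)$ and $y=0$, for a uniform edge $e=\{v,v'\}$ and a uniform $j\in[\ell']$.

Assumption $(\mathbb H_{B,L})$ holds with $L=B\sqrt d$.

Suppose that a labelling $(i_v)$ satisfies every edge. Then $\theta_{v,i}=B\mathbf 1_{i=i_v}$ fits every constraint exactly, and fits a test with probability $1-1/k$. Therefore
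$$
\inf_{\theta\in\Theta}D^2(P_\theta,P_*)\le2p/k. \tag{10}
$$

We say that $\theta\in\mathbb R^d$ *violates* a constraint if $|\langle\theta,x\rangle-y|>B/(10k)$. It is *admissible* if it violates a random constraint with probability at most $1/(40\ell')$. It is *quiet* if a random test satisfies $|\langle\theta,x\rangle|\ge B/(2k)$ with probability at most $1/240$. Since $\ell$ is constant, both properties can be checked in polynomial time.

#### 7.3.2. Decoding a parameter

The two-threshold decoding below follows [3, 8]. Tests on sparse random sets of labels are familiar from hardness results for agnostic learning [6].

**Lemma 7.8.** *If some $\theta\in\mathbb R^d$ is admissible and quiet, then some labelling satisfies at least a fraction $\zeta$ of the edges.*

*Proof.* Put $z=k\theta/B$ and $U_v=\sum_{i\in I}z_{v,i}$. Call a vertex $v$ *good* if
$$
\Big|\sum_iz_{v,i}-k\Big|\le\frac1{10}\qquad\text{and}\qquad\mathbb P_I\big(|U_v|\ge\tfrac12\big)\le\frac1{30}.
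$$
At most a fraction $1/20+1/8$ of the vertices are not good.

Let $v$ be good. For $u\in[0,1]$, we have $\mathbb E\cos(uU_v)\ge\frac{29}{30}\cos\frac12-\frac1{30}\ge0.8$. Taking the squared modulus of the characteristic function of $U_v$ gives
$$
0.64\le\prod_i\Big[1-\frac2k\Big(1-\frac1k\Big)(1-\cos uz_{v,i})\Big]\le\exp\Big(-\frac1k\sum_i(1-\cos uz_{v,i})\Big).
$$
Thus $\sum_i(1-\cos uz_{v,i})\le k/2$. Integrating over $u\in[0,1]$ and using $1-(\sin z)/z\ge\min\{z^2,1\}/8$, we get
$$
\sum_i\min\{z_{v,i}^2,1\}\le4k. \tag{11}
$$
Moreover, some label has $|z_{v,i}|>1$. Otherwise $U_v$ would have mean at least $0.9$ and, by (11), variance at most $4$. Cantelli's inequality would then give $\mathbb P(U_v\ge1/2)\ge0.16/4.16>1/30$, a contradiction.

Define
$$
I_v=\{i:|z_{v,i}|\ge1/4\},\qquad I'_v=\{i:|z_{v,i}|\ge1/(4m)\}.
$$
By (11), $|I_v|\le64k$ and $|I'_v|\le64km^2$. By the choice of $\gamma$, the map $\sigma_{ev}$ fails to be injective on $I'_v$ for at most a fraction $1/8$ of the edges at $v$.

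Discard every edge that has an endpoint which is not good, an endpoint where this injectivity fails, or a violated edge constraint. As the graph is regular, the discarded fraction is at most
$$
2\Big(\frac1{20}+\frac18\Big)+\frac28+\frac1{20}<\frac34 .
$$

Let $e=\{v,v'\}$ be a remaining edge. Choose $i$ with $|z_{v,i}|>1$ and put $j=\sigma_{ev}(i)$. The other labels of $\sigma_{ev}^{-1}(j)$ lie outside $I'_v$, so the sum of $z_v$ over this fibre has modulus above $3/4$. The constraint $(e,j)$ then forces the sum of $z_{v'}$ over $\sigma_{ev'}^{-1}(j)$ to have modulus above $3/4-1/5>1/2$. In that fibre, at most one label lies in $I'_{v'}$, and the others contribute at most $1/4$. Hence the fibre contains a label of $I_{v'}$.

Give each good vertex $v$ an independent uniform label from $I_v$. Each remaining edge is satisfied with probability at least $(64k)^{-2}$. The expected fraction of satisfied edges is therefore at least $\zeta$. ∎

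#### 7.3.3. Extracting a parameter from a mixture

**Lemma 7.9.** *There is a universal $c_0\in(0,1]$ with the following property. For every $H\ge2$, some event $\mathcal Z\subset\{-1,1\}^H$ satisfies*
$$
Q_y(\mathcal Z)-Q_0(\mathcal Z)\ge c_0\,\mathbf 1\big\{|y|\ge1/(2\sqrt H)\big\}\qquad\text{for all }y\in\mathbb R .
$$

*Proof.* Let $Z=|\sum_ha_h|$. Its law under $Q_y$ has density $\cosh(yZ)/\cosh^Hy$ with respect to its law under $Q_0$. For $0\le y<y'$, the ratio $\cosh(y'Z)/\cosh(yZ)$ increases with $Z$. Hence $Z$ is stochastically increasing in $|y|$.

Put $y_0=1/(2\sqrt H)$ and $\mathcal Z=\{\cosh(y_0Z)>\cosh^Hy_0\}$. This event is increasing in $Z$, so it suffices to bound from below
$$
Q_{y_0}(\mathcal Z)-Q_0(\mathcal Z)=Q_0\Big[\Big(\frac{\cosh(y_0Z)}{\cosh^Hy_0}-1\Big)_+\Big].
$$
This quantity is positive for each $H\ge2$, because $Z$ is not constant. By the central limit theorem and Fatou's lemma, its lower limit as $H\to\infty$ is at least $\mathbb E(e^{-1/8}\cosh(G/2)-1)_+>0$, where $G$ is standard normal. Its infimum over $H\ge2$ is therefore positive. ∎

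**Lemma 7.10.** *Let $c_1=(c_0/480)^2$. One can choose $p$, depending only on $(B,H)$, such that the following holds. If $\widehat P=\int P_\theta\,q(d\theta)$ satisfies $D^2(\widehat P,P_*)<c_1p$, then the support of $q$ contains an admissible and quiet parameter.*

*Proof.* Given a prompt, let $\bar D$ be the Hellinger distance between $\int Q_{\langle\theta,x\rangle}q(d\theta)$ and $Q_y$. The prompts have the same law under $\widehat P$ and $P_*$, so $D^2(\widehat P,P_*)=\mathbb E\bar D^2$.

The function $(a_1-\tanh y)(a_2-\tanh y)$ is bounded by $4$ and has mean zero under $Q_y$. Comparing its means under the two laws gives
$$
\int(\tanh\langle\theta,x\rangle-\tanh y)^2q(d\theta)\le8\bar D .
$$
A violation implies $|\tanh\langle\theta,x\rangle-\tanh y|\ge b$, where $b=\tanh(B+B/(10k))-\tanh B>0$. The mean of $\bar D$ over a random constraint is at most $\sqrt{2p}$. By Markov's inequality, the parameters that are not admissible have $q$-mass at most $320\ell'\sqrt{2p}/b^2$. We choose $p$ so that this is at most $1/2$.

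Suppose that no admissible parameter in the support is quiet. For a random test and $\theta\sim q$, the event $|\langle\theta,x\rangle|\ge B/(2k)$ then has probability at least $1/480$. Since $B/(2k)\ge1/(2\sqrt H)$, Lemma 7.9 shows that the mean of $\bar D$ over a random test is at least $c_0/480$. By Jensen's inequality, $D^2(\widehat P,P_*)\ge c_1p$, a contradiction. ∎

#### 7.3.4. Conclusion

Take $c=c_1/10$, and suppose that there is a $cB\sqrt H$-learner of mixture type. Given an instance of Smooth Label Cover, run the learner on the problem of Section 7.3.1 with a rational constant $\varepsilon\in(0,c_1p/2]$. Its sample can be simulated in polynomial time, up to total variation error $1/6$. Accept if one of the returned parameters is admissible and quiet.

If every labelling satisfies less than a fraction $\zeta$ of the edges, we never accept, by Lemma 7.8. If some labelling satisfies every edge, then (10) and $k\ge B\sqrt H/2$ show that, with probability at least $1/2$,
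$$
D^2(\widehat P,P_*)\le4cp+c_1p/2<c_1p .
$$
In that case we accept, by Lemma 7.10. Together with Theorem 7.7, this implies $\mathrm{NP}=\mathrm{RP}$. ∎
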